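# Strongly stable matchings in almost-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Since 2004, the best bound for finding a strongly stable matching in a bipartite graph with ties has been $O(nm)$. We give a deterministic $m^{1+o(1)}$ algorithm, which is optimal up to the $o(1)$ term. It allows capacities on both sides. In the same time we represent all strongly stable matchings and find one of maximum weight. For non-bipartite graphs with capacities, we reduce the problem in almost-linear time to a single $f$-factor computation.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $n$ vertices (agents), $m$ edges and no isolated vertex. Agent $v$ has an integer capacity $c_v\ge1$, and we may assume $c_v\le\deg v+1$. It partitions its edges into nonempty ties of ranks $1,\dots,\ell_v-1$, where smaller is better. Write $\rho_v(e)$ for the rank of $e$ at $v$.

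A *matching* is a set $M\subseteq E$ with $\deg_M v\le c_v$ for all $v$. If $\deg_Mv=c_v$, let $r_v(M)$ be the largest rank at $v$ of an edge of $M$. Otherwise let $r_v(M)=\ell_v$. An edge $e\notin M$ *blocks* $M$ if $\rho_v(e)\le r_v(M)$ at both ends, strictly at one or both. A matching is *strongly stable* if no edge blocks it.

### Previous results

Irving [1] solved the marriage case (bipartite, unit capacities) in $O(n^4)$ time. The best bounds I know of are:

| Problem | Time | Source |
|---|---|---|
| Marriage | $O(nm)$ | Kavitha, Mehlhorn, Michail, Paluch [2] |
| Hospitals/residents and many-to-many | $O(nm)$ | Kunysz [3] |
| Representing all solutions (marriage) | $O(nm)$ | Kunysz, Paluch, Ghosal [4] |
| Maximum weight (marriage, weights at most $W$) | $O(nm\log(nW))$; $O(nm)$ for small $W$ | Kunysz [5] |
| Roommates (non-bipartite, unit capacities) | $O(nm)$ | Kunysz [6] |

For non-bipartite graphs with both ties and capacities, I know of no earlier polynomial algorithm.

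If every agent has a single tie and $c_v\le\deg v$, the strongly stable matchings are exactly the subgraphs with degrees $c_v$. So the problem is at least as hard as perfect matching and, with capacities, the $f$-factor problem. We show that it is no harder, up to almost-linear overhead.

### New results

**Theorem 1.** For bipartite $G$ with arbitrary capacities, a deterministic algorithm does the following in $m^{1+o(1)}$ time.

- (a) It finds a strongly stable matching or reports that none exists.
- (b) It builds an $O(m)$-size representation of all strongly stable matchings and lists the edges that occur in them.
- (c) It finds a strongly stable matching of maximum weight, for polynomially bounded integer edge weights.

**Theorem 2.** For arbitrary $G$ and capacities, finding a strongly stable matching or showing that none exists reduces deterministically, in $m^{1+o(1)}$ time, to one $f$-factor instance on a subgraph of $G$. For unit capacities this is a perfect matching instance.

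Theorem 2 gives deterministic time $O(m\sqrt n)$ for roommates by [7], and $O(mn^{2/3})$ with capacities by [8]. The randomized almost-linear $f$-factor algorithm of the recent preprint [9] gives $m^{1+o(1)}$ for both. Nothing else here depends on [9].

### Approach and credit

We start from Irving's scheme, which Cseh and Juhos [10] extend. It alternates proposals with the elimination of critical sets (minimal violators of Hall's condition). Their version, like ours, keeps rejected edges in the graph, where they still carry proposals.

We turn every proposal, rejected or not, into a token that occupies capacity. The critical-set computations then form a single online problem in which tokens only arrive (Section 4). Static flow algorithms do not solve this problem quickly, because each critical set determines the next proposals. We solve it by maintaining one interior point throughout (Section 2).

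The potential-reduction method follows van den Brand et al. [11], and setting aside saturated regions is familiar from online matching [12]. Sections 5–7 adapt the dependency components of [4], the closure reduction of [5, 13], the double cover of [6], and Feder's 2-SAT viewpoint [14].

We use two published tools. Below, $\delta S$ is the set of edges with exactly one end in $S$, and $E[S]$ is the set with both ends in $S$.

**Tool A [15].** Minimum-cost flow with polynomially bounded integer data can be solved deterministically in $m^{1+o(1)}$ time. This includes finding a maximum-weight subgraph of a bipartite graph subject to lower and upper degree bounds.

**Tool B** ([11, Definition 5.2 and Theorem 5.4], in the form stated in [16, §4.1]). Consider an undirected graph of size $O(N)$ with edge weights $\omega_e\in[N^{-O(1)},N^{O(1)}]$. Its vertices carry potentials $p$ and a polynomially bounded vector $g$ with sum zero. Fix $\theta>0$. For some $\alpha=N^{o(1)}$, a deterministic data structure supports edge insertions and deletions, transfers of $g$ between two vertices, and queries of $p$.

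It maintains numbers $\gamma\le0<\mu$ and an implicit vertex set $C$ such that
$$g(C)=\gamma,\qquad \omega(\delta C)\le\mu,\qquad \frac\gamma\mu\le\frac1\alpha\min_{\delta S\neq\emptyset}\frac{g(S)}{\omega(\delta S)}.$$

A *toggle* by $\eta\in(0,1/\mu]$ adds $\eta$ to $p$ on $C$. It returns a set of edges that includes every edge $ij$ for which $\omega_{ij}(p_i-p_j)$ has changed by at least $\theta$ since the edge was inserted or last returned. Operations take amortized time $N^{o(1)}$, and $k$ toggles return at most $kN^{o(1)}/\theta$ edges in total.

## 2. Finding critical sets online

There are *bins* $s$ with integer capacities $q_s\ge0$, and *tokens*, each with a set of bins called its *ends*. A *placement* assigns every token to one of its ends without exceeding any capacity.

A token is *inside* a set $X$ of bins if all its ends lie in $X$. The set is *tight* if exactly $q(X)$ tokens are inside it, and *overloaded* if more are. By Hall's theorem, a placement exists if and only if no set is overloaded.

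**Theorem 3.** Let $N$ be a given upper bound on every capacity and on the total number of bins, tokens and token–bin incidences. The following operations, chosen adaptively, can be performed deterministically in total time $N^{1+o(1)}$.

- *Add a bin.*
- *Submit a token.* It is accepted if it can be placed together with the present tokens. Otherwise it is refused, and the unique minimal overloaded set $X$ is returned. Then $X$ and the tokens inside it are deleted, and the other tokens lose their ends in $X$.

In particular, the exact size of a maximum bipartite matching can be maintained under one-sided vertex arrivals in almost-linear total time. The algorithm of [12] takes $O(m\sqrt n)$, but also maintains the matching explicitly.

*Proof.* We may assume that $N$ is a sufficiently large power of two.

**Freezing.** Each bin is *live* or *frozen*. A token is live if it has a live end, and frozen otherwise. The *live instance* consists of the live bins and the live tokens, restricted to their live ends. Between operations we maintain two invariants:

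1. A stored placement of the frozen tokens fills every frozen bin exactly.
2. In the live instance, every nonempty set $X$ has fewer than $q(X)$ tokens inside it.

A new bin is frozen if its capacity is zero, and live otherwise.

Suppose a submitted token has only frozen ends. Starting from these ends, repeatedly add all ends of the tokens stored in the bins reached so far. The resulting set $X$ is overloaded by invariant 1.

Any overloaded set $Y$ contains the new token's ends and was tight before the submission. So every placement of the old tokens fills $Y$ with tokens inside $Y$, which gives $X\subseteq Y$. We return and delete $X$. The invariants persist, and the work is charged to the deleted objects.

Suppose instead that the token has a live end. By invariant 2, the live instance still has a placement, so we accept the token. Let $X^*$ be the union of the tight sets of the live instance. It is tight, since the number of tokens inside a set is supermodular. Freeze $X^*$, and place the tokens inside it using Tool A. This restores invariant 2: if a remaining set $Y$ violated it, then $X^*\cup Y$ would have been tight.

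Each object is frozen at most once, so the calls to Tool A take $N^{1+o(1)}$ time in total. It remains to find $X^*$ after each acceptance.

**The potential.** Form a digraph on a root $o$, the live bins and the live tokens. It has an arc $os$ for each bin $s$, and an arc $ts$ for each live end $s$ of each token $t$. There are at most $N$ arcs.

We keep potentials $p$, normalized so that $p_o=0$, such that every arc $a=ij$ has positive slack $\sigma_a=p_j-p_i$. Put $\varepsilon=1/(16N^2)$ and
$$\Lambda=\sum_s(q_s+\varepsilon)p_s-\sum_tp_t,\qquad \psi(\sigma)=\frac1{N\sigma}-\ln\sigma,\qquad \Phi=\Lambda+\sum_a\psi(\sigma_a).$$
The live instance always has a placement $\varphi$, and for any such placement
$$\Lambda=\sum_t(p_{\varphi(t)}-p_t)+\sum_s\bigl(q_s-|\varphi^{-1}(s)|+\varepsilon\bigr)p_s.\tag{1}$$
All terms are nonnegative. Since $\sigma_{ts}\le p_s+(p_{\varphi(t)}-p_t)$, every slack is at most $\Lambda/\varepsilon$. Hence $\Phi\ge\Lambda-N\ln(1+\Lambda/\varepsilon)$. As long as $\Phi\le N^2$, we obtain in turn
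$$\Lambda\le2N^2,\qquad \sigma_a\le32N^4,\qquad \sigma_a\ge\frac1{2N^3},\qquad \Phi\ge-O(N\log N).\tag{2}$$

The three structural changes affect $\Phi$ as follows.

- A new bin gets $p_s=1/N$. This raises $\Phi$ by $O(\log N)$.
- A new token gets $p_t=-1$. This raises $\Phi$ by $O(1)$ per arc.
- Freezing removes nonnegative terms from (1), because $\varphi$ fills $X^*$ with exactly the tokens inside it. By (2), it raises $\Phi$ by $O(\log N)$ per removed arc.

These increases total $O(N\log N)$, and every other step will decrease $\Phi$. Initially $\Phi=0$, so by induction $\Phi\le N^2$ and (2) always hold.

**Descent.** Let $\lambda(\sigma)=-\psi'(\sigma)=1/\sigma+1/(N\sigma^2)$. The function $1/\lambda(\sigma)=\sigma^2/(\sigma+1/N)$ is 1-Lipschitz and at most $\sigma$.

Set $\kappa=1/(4\alpha)$ and $\theta=\kappa/8$. Insert each arc into Tool B with an $O(\log N)$-bit weight $\omega_a$ satisfying $|\omega_a/\lambda(\sigma_a)-1|\le\theta$. Whenever an arc is returned, reinsert it with a fresh weight. Vertices are allocated in advance, and their initial potentials are set by stored offsets.

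Let $d_s=q_s+\varepsilon$ and $d_t=-1$, and choose $d_o$ so that $d$ sums to zero. With $\chi_{ij}=\mathbf 1_j-\mathbf 1_i$, maintain
$$g=d-\sum_a\omega_a\chi_a.$$
By (2), all values are in the range required by Tool B.

After each acceptance, while $\gamma/\mu\le-\kappa$, toggle by a power of two $\eta\in[\theta/(2\mu),\theta/\mu]$.

Between toggles, the Lipschitz property gives $|\omega_a/\lambda(\sigma_a)-1|\le2\theta$. For $a\in\delta C$ we have $\eta\le\theta/\omega_a<1/\lambda(\sigma_a)\le\sigma_a$, so slacks stay positive. Throughout the move, $|\omega_a/\lambda(\sigma_a)-1|\le3\theta$, and hence $|\lambda(\sigma_a)-\omega_a|\le4\theta\omega_a$. The derivative of $\Phi$ along the move is therefore at most
$$g(C)+4\theta\,\omega(\delta C)\le-\kappa\mu/2.$$
Each toggle thus lowers $\Phi$ by at least $\kappa\theta/4$. Over the whole sequence of operations there are $O(\alpha^2N\log N)$ toggles, and the total time is $N^{1+o(1)}$.

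**Reading off $X^*$.** When the toggling stops, $|g(S)|\le\omega(\delta S)/4$ for every $S$. By the max-flow min-cut theorem, $g=\sum_ah_a\chi_a$ for some $h$ with $|h_a|\le\omega_a/4$. Then $f=\omega+h$ satisfies
$$\sum_af_a\chi_a=d,\qquad \tfrac34\omega_a\le f_a\le2\lambda(\sigma_a).$$
In this flow, which we do not compute, each token sends one unit and each bin $s$ receives $q_s+\varepsilon$.

If $\sigma_a\ge1/N$, then $f_a\sigma_a\le4$. Otherwise $f_a\sigma_a\le(N+1)/N\le4$. Thus $\Lambda=\sum_af_a\sigma_a\le4N$. Now consider a live bin $s$.

- If $s\notin X^*$, Hall's theorem gives a placement with spare capacity at $s$. Then $p_s\le4N$ by (1), so $\omega_{os}\ge\lambda(p_s)/2\ge1/(8N)$.
- If $s\in X^*$, the tokens inside $X^*$ already send $q(X^*)$ units into $X^*$. Then $f_{os}\le\varepsilon N$, so $\omega_{os}\le1/(12N)$.

Hence $X^*=\{s:\omega_{os}<1/(8N)\}$. We maintain this list as the stored weights change. ∎

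## 3. Cutoffs

A *cutoff vector* $x$ has $x_v\in\{1,\dots,\ell_v\}$ for each agent $v$. An edge $e$ is *open* at $x$ if $\rho_v(e)\le x_v$ at both ends. An open edge is *flexible* if equality holds at both ends, and *forced* otherwise. We often use the following fact: **raising a cutoff at an end of an open edge makes the edge forced.**

An edge set $M$ is *consistent* with $x$ if it contains every forced edge and only open edges. The pair $(M,x)$ is an *equilibrium* if, in addition, $\deg_Mv\le c_v$ for all $v$, with equality whenever $x_v<\ell_v$. Let $L$ be the set of cutoff vectors of equilibria. For $z\in L$, we write $M_z$ for any matching such that $(M_z,z)$ is an equilibrium.

**Lemma 4.** A matching is strongly stable if and only if it belongs to an equilibrium.

*Proof.* If $M$ is strongly stable, then $(M,r(M))$ is an equilibrium. Conversely, if $(M,x)$ is an equilibrium, then $r(M)\le x$. A blocking edge would be forced at $x$ and so would belong to $M$. ∎

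Until Section 7, $G$ is bipartite. For an edge $e=uw$, the agent $u$ is a man and $w$ is a woman, and we write $a=\rho_u(e)$ and $b=\rho_w(e)$.

A man *advances* by increasing his cutoff by one, and a woman by decreasing hers by one. Accordingly, $\preceq$ means $\le$ on men's coordinates and $\ge$ on women's. Meets $\wedge$ and joins $\vee$ refer to this order.

Call $(M,x)$ a *pre-equilibrium* if $M$ is consistent with $x$, every woman has $\deg_Mw\le c_w$, and every man with $x_u<\ell_u$ has $\deg_Mu\ge c_u$. Every equilibrium is a pre-equilibrium.

**Lemma 5 (exchange).** Let $(M,x)$ be a pre-equilibrium, let $z\in L$, and let $A=\{v:x_v\prec z_v\}$.

- (a) $M$ and $M_z$ agree on $\delta A$, and both have degree $c_v$ at every $v\in A$.
- (b) $x\wedge z\in L$.
- (c) If $(M,x)$ is an equilibrium, then $x\vee z$ has an equilibrium that agrees with $M$ outside $E[A]$.

*Proof.* A man in $A$ has $x_u<\ell_u$, so $\deg_Mu\ge c_u\ge\deg_{M_z}u$. A woman in $A$ has $z_w<\ell_w$, so $\deg_{M_z}w=c_w\ge\deg_Mw$. Thus every term in
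$$\sum_{\text{men }u\in A}(\deg_Mu-\deg_{M_z}u)+\sum_{\text{women }w\in A}(\deg_{M_z}w-\deg_Mw)$$
is nonnegative.

Now count this sum edge by edge. Edges of $E[A]$ contribute zero. If only the man of $e$ lies in $A$, then $x_u<z_u$ and $x_w\le z_w$, so $e\in M$ implies $e\in M_z$. If only the woman does, then $z_w<x_w$ and $z_u\le x_u$, so $e\in M_z$ implies $e\in M$. Every edge therefore contributes at most zero. All terms and all contributions vanish, proving (a).

For (b), take $M$ on $E[A]$ and $M_z$ elsewhere. For (c), take the opposite combination. The degree conditions follow from (a). For $e\in\delta A$, the new pair of cutoffs lies numerically between the two comparable old pairs. Since $M$ and $M_z$ agree on $e$, consistency holds there too. ∎

So $L$ is closed under $\wedge$ and $\vee$. Applying (a) in both directions gives:

**Corollary 6.** If equilibria $(M,x)$ and $(M_z,z)$ disagree on an edge $uw$, then $\operatorname{sign}(z_u-x_u)=-\operatorname{sign}(z_w-x_w)$.

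## 4. Finding one strongly stable matching

Fix a cutoff vector $y$. An edge is *offered* if $a\le y_u$. Each offered edge carries one token. We call a token with a single end a *loop*.

- A *rejected* edge, meaning one with $b>y_w$, carries a loop at $u$.
- A forced edge carries a loop at $w$.
- A flexible edge carries a token with ends $u$ and $w$.

Placing a token on the woman means that the edge is used. Placing it on the man means that it is not.

The *quota* of a woman is $c_w$. The quota of a man with $y_u<\ell_u$ is the number of his offered edges minus $c_u$; it may be negative. If $y_u=\ell_u$, his quota is $\deg u$.

Let $C$ be a set of agents such that no token has ends both in and outside $C$. The following routine uses Theorem 3, with at most one current bin per agent. Initially no agent has a bin.

**Step$(C)$.**

1. If some $v\in C$ has no bin, subtract the number of loops at $v$ from its quota. If the result is negative, *report* $X=\{v\}$. Otherwise create a bin with this capacity, and regard these loops as accepted.
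2. Otherwise, if some token in $C$ is not yet accepted, submit it. If it is refused, *report* the returned set $X$.
3. Otherwise declare $C$ *placed*. Its tokens then have a placement within the quotas.

After a report, all agents of $X$ advance in $y$. They now have no bins.

This update agrees with the deletions in Theorem 3. A loop persists when the other end of its edge advances. If exactly one end of a flexible edge advances, its token becomes a loop at the other end. So an accepted token with an end outside $X$ simply loses its ends in $X$, and stays accepted. All other new or changed tokens count as not yet accepted.

Call $Z\subseteq C$ *self-sufficient* if all tokens with an end in $Z$ can be placed on agents of $Z$ within their quotas. The next two lemmas are our version of the argument that no stable edge is ever rejected [1, 10].

**Lemma 7.** A reported set $X$ is disjoint from every self-sufficient set $Z$.

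*Proof.* This is immediate in case 1. In case 2, consider the submitted tokens inside $X$ that have an end in $Z$. They can be placed in $X\cap Z$ alongside the loops subtracted in case 1, so there are at most $q(X\cap Z)$ of them. Hence $X\setminus Z$ is overloaded. By minimality, $X\cap Z=\emptyset$. ∎

**Lemma 8.** If $z\in L$ and $z\succeq y$, then $Z=\{v:z_v=y_v\}$ is self-sufficient.

*Proof.* Put the token of $e$ on $w$ if $e\in M_z$, and on $u$ otherwise. We check that a token with an end in $Z$ lands on such an end.

- A loop at $u\in Z$ has $b>y_w\ge z_w$, so $e\notin M_z$.
- A loop at $w\in Z$ comes from an edge that is still forced at $z$, so $e\in M_z$.
- A flexible edge with only $u$ in $Z$ is not open at $z$. One with only $w$ in $Z$ is forced at $z$. If both ends are in $Z$, there is nothing to check.

A woman receives at most $c_w$ tokens, and a man at most $\deg u$. A man $u\in Z$ with $y_u<\ell_u$ has $c_u$ offered edges in $M_z$, so his quota is also respected. ∎

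**Proof of Theorem 1(a).** Start with $y_u=1$ for men and $y_w=\ell_w$ for women, and repeat Step$(V)$. By Lemmas 7 and 8, we always have $y\preceq z$ for all $z\in L$. So if an agent must advance out of its range, then $L=\emptyset$.

Otherwise $V$ is eventually placed. The edges whose tokens are placed on women form a pre-equilibrium with $y$. If $L$ contains some $z$, then Lemma 5(b) gives $y=y\wedge z\in L$. Thus either $L=\emptyset$ or $y=\min L$. One call to Tool A decides whether $y\in L$ and, if so, finds a matching.

There are at most $\sum_v\ell_v=O(m)$ advances. The token of an edge changes only when the cutoff of one end moves to or from the edge's rank, so at most four times. We find these changes by scanning the old and new tie at each advance. We keep loop counters and lists of agents without bins and of pending tokens. Theorem 3 applies with $N=O(m)$. ∎

## 5. A maximal chain of equilibria

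**Proposition 9.** If $L\ne\emptyset$, we can compute in $m^{1+o(1)}$ time equilibria $(M^0,x^0),\dots,(M^k,x^k)$ such that $x^0,\dots,x^k$ is an increasing maximal chain of $L$. Moreover, $M^{i-1}$ and $M^i$ differ only on edges both of whose ends change cutoff in step $i$. The output is $(M^0,x^0)$ and a list of $O(m)$ changes.

*Proof.* **State.** We keep an equilibrium $(M,x)$, initially with $x=\min L$. We also keep a set of *fixed* agents, a stack of disjoint *groups* of agents, and a tentative vector $y$. We have $y_v\succ x_v$ for agents on the stack and $y_v=x_v$ for all others. Initially no agent is fixed and the stack is empty.

Say that $z$ *moves* $v$ if $z_v\ne x_v$. For every $z\in L$ with $z\succeq x$, we maintain:

- **(I1)** $z$ moves no fixed agent.
- **(I2)** If $z$ moves an agent of some group, then $z\succeq y$ on that group and on all groups above it.

An edge $e=uw$ is *loud* in either of two cases:

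- $e\notin M$, and $e$ is forced at the cutoffs $(y_u,x_w)$. Its *tail* is then $u$ and its *head* is $w$.
- $e\in M$ and $b>y_w$. Its tail is then $w$ and its head is $u$.

All other edges are *quiet*. The tail of a loud edge is on the stack. An edge that becomes loud is *waiting* until the algorithm declares it *settled*. Both ends of a settled edge lie in one group, and the edge stays loud until that group leaves the stack.

Tokens are now assigned as follows. A settled edge carries its token from Section 4. A waiting edge carries none. A quiet edge carries a loop at $w$ if it is in $M$, a loop at $u$ if it is offered and not in $M$, and no token otherwise. Quotas are as in Section 4.

We need two observations.

**(Q)** *A quiet edge with both ends on the stack is forced at $y$ if it lies in $M$, and is not open at $y$ otherwise. In particular, it carries the same token as in Section 4.*

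Indeed, if $e\in M$, then $a\le x_u<y_u$ and $b\le y_w$. If $e\notin M$ were open at $y$, it would be forced at $(y_u,x_w)$, and hence loud.

**(H)** *Let $z\in L$ with $z\succeq x$. If $z\succeq y$ at the tail of a loud edge, then $z$ moves its head.*

Otherwise $z$ moves exactly one end, so $M_z$ and $M$ agree on the edge by Corollary 6. By the definition of loudness, this is inconsistent with $z$.

**Algorithm.** To *push* $v$, put the group $\{v\}$ on the stack and advance $y_v$. To *fail*, fix all agents on the stack, reset their $y$-values to $x$, and empty the stack. We fail whenever an advance would leave the allowed range. Agents leaving the stack abandon their bins.

Repeat the first applicable rule until all agents are fixed. Here $C$ denotes the top group.

1. If the stack is empty, push any agent that is not fixed.
2. If a waiting edge has its tail in $C$, let $h$ be its head. If $h$ is fixed, fail. If $h$ is neither fixed nor on the stack, push it. If $h$ is on the stack, merge its group with all groups above it, and declare the edge settled.
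3. Run Step$(C)$. If $C$ is declared placed, let $x'$ equal $y$ on $C$ and $x$ elsewhere. Use Tool A to look for an equilibrium $(M',x')$ that differs from $M$ only on settled edges of $E[C]$. If one exists, *commit*: replace $(M,x)$ by $(M',x')$ and pop $C$. If none exists, fail.

Accepted tokens persist as Theorem 3 requires. For settled edges this was checked in Section 4. A quiet loop is unaffected when $x$ or $y$ advances at the other end of its edge. Membership in $M$ changes only when both ends leave the stack. Finally, no token joins two groups, so abandoned bins never interact with current ones.

**Correctness.** Rule 1 preserves the invariants. Pushes and merges in rule 2 preserve them by (H) and (I2). Failure at a fixed head is justified by (H), (I1) and (I2).

For rule 3, let $z\in L$ with $z\succeq x$ move some agent on the stack. Then $z\succeq y$ on $C$. We claim that $Z=\{v\in C:z_v=y_v\}$ is self-sufficient.

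Use the placement rule of Lemma 8. No edge of $E[C]$ is waiting, so by (Q) that proof covers these edges. Two kinds of token on $\delta C$ remain.

- *A quiet edge $e\in M$ with a loop at $w\in Z$.* If $z$ moves $u$, then $e$ is forced at $z$. If not, Corollary 6 applies. Either way, $e\in M_z$.
- *A quiet edge $e\notin M$ with a loop at $u\in Z$.* If $z$ moves $w$, then $e$ is not open at $z$, since it would otherwise be forced at $(y_u,x_w)$. If not, Corollary 6 applies. Either way, $e\notin M_z$.

The quotas are respected as in Lemma 8, which proves the claim. By Lemma 7, the advances in Step$(C)$ preserve (I2). If a push or a report demands an impossible advance, then no such $z$ exists, and failing is correct.

Now suppose that $C$ is placed. Take $M$ outside $E[C]$, and inside $E[C]$ take the edges whose tokens are placed on women. This edge set is consistent with $x'$, because no edge of $\delta C$ is loud with its tail in $C$. At a woman of $C$, its edges correspond exactly to her tokens. At a man of $C$, the offered edges that it omits correspond exactly to his tokens. Other degrees are unchanged. So it forms a pre-equilibrium with $x'$.

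If a vector $z$ as above exists, then $x'=x'\wedge z\in L$ by Lemma 5(b). By Lemma 5(c) and (Q), the search in rule 3 then succeeds. So failing after an unsuccessful search is correct.

At a commit, (I2) shows that no element of $L$ lies strictly between $x$ and $x'$. The invariants persist for the remaining groups. At termination, (I1) gives $x=\max L$. Hence the committed vectors, together with $\min L$, form a maximal chain.

**Time.** Each $y_v$ only advances until $v$ is fixed, and each $x_v$ only advances. So there are $O(m)$ advances, pushes, merges and commits.

An edge becomes loud only when the $y$-value at its tail moves to or from its rank. Its state and token therefore change $O(1)$ times. We detect the changes by scanning the ties from the old to the new value whenever $x_v$ or $y_v$ changes, and by scanning a group's settled edges when it leaves the stack. Each tie is scanned $O(1)$ times. Groups are stored with union–find and concatenable lists.

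Thus Theorem 3 applies with $N=O(m)$. A call to Tool A involves only $C$ and its settled edges, so these calls have total size $O(m)$. ∎

## 6. All strongly stable matchings

Fix the chain from Proposition 9, and let $F=\bigcup_iM^i$. Write $\mathrm{Op}(z)$ for the set of edges open at $z$.

A *threshold* is a statement of the form "$z_v\succeq j$". We include one always-false threshold per agent, just beyond its range, so there are $O(m)$ thresholds. The *time* $\pi$ of a threshold is the first $i$ for which it holds at $x^i$, or $\infty$ if there is none.

**Lemma 10.** A cutoff vector $z$ lies in $L$ if and only if both of the following hold.

- **(C1)** Thresholds with equal times have equal truth values at $z$. Those of time $0$ are true, and those of time $\infty$ are false.
- **(C2)** No edge outside $F$ is forced. That is, for each such edge, $z_u\ge a\Rightarrow z_w\le b$ and $z_u>a\Rightarrow z_w<b$.

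In that case $(F\cap\mathrm{Op}(z),z)$ is an equilibrium, and every $e\in F$ satisfies
$$\mathbf 1[e\in\mathrm{Op}(z)]=\mathbf 1[z_u\ge a]-\mathbf 1[z_w<b].\tag{3}$$

*Proof.* First note that (C1) implies that each $z_v$ equals $x^i_v$ for some $i$. Otherwise, the last threshold of $v$ true at $z$ and the first one false at $z$ would have the same time.

Let $z\in L$. For $1\le i\le k$, the vector $(z\vee x^{i-1})\wedge x^i$ lies in $L$, so it equals $x^{i-1}$ or $x^i$. A threshold of time $i$ holds at $z$ exactly when this vector is $x^i$. Together with $x^0\preceq z\preceq x^k$, this proves (C1).

Suppose $e\notin F$ is forced at $z$, and choose $i$ with $x^i_u=z_u$. Since $e\in M_z\setminus M^i$, Corollary 6 gives $x^i_w=z_w$. Then $e$ is forced at $x^i$, a contradiction. This proves (C2).

For the converse, let $e\in F$. Suppose $e$ enters the matching in step $i$. Both ends move in that step, so $x^{i-1}_w>x^i_w\ge b$. Since $e$ is not forced at $x^{i-1}$, we get $x^{i-1}_u<a$. Thus $i=\pi(z_u\ge a)$. Symmetrically, if $e$ leaves in step $j$, then $j=\pi(z_w<b)$.

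It follows that $e\in M^h$ exactly when $\pi(z_u\ge a)\le h<\pi(z_w<b)$. At each of these two times, unless it is $0$ or $\infty$, both ends of $e$ move. So under (C1), each of the two thresholds is either constant, or equivalent both to a threshold of $u$ and to a threshold of $w$.

This has two consequences for vectors satisfying (C1). The later threshold implies the earlier one, which gives (3). Also, the cutoff at either end alone determines whether $e$ is open.

Now let $z$ satisfy (C1) and (C2). By (C2), $F\cap\mathrm{Op}(z)$ is consistent with $z$. Given $v$, choose $i$ with $x^i_v=z_v$. Then $F\cap\mathrm{Op}(z)$ and $M^i$ have the same edges at $v$, so the degree condition holds at $v$. ∎

Call an edge *locked* if it is flexible at some vector of $L$ and
$$\operatorname{sign}(z_u-a)=-\operatorname{sign}(z_w-b)\quad\text{for all }z\in L.\tag{4}$$
By Lemma 10, this is equivalent to
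$$\pi(z_u\ge a)=\pi(z_w\le b)<\pi(z_u>a)=\pi(z_w<b).$$
So the set $K$ of locked edges can be found in linear time. On $L$, a locked edge is never forced and satisfies (3). It is open exactly when $z_u=a$, or equivalently when $z_w=b$.

Let $H$ be the graph whose vertices are the ties $(v,j)$, in which each locked edge joins $(u,a)$ to $(w,b)$. For each $z\in L$, the open locked edges form a union of components of $H$. A *factor* is a set $R\subseteq K$ with the same degrees in $H$ as $F\cap K$.

**Proposition 11.** The equilibria are exactly the pairs
$$\bigl(((F\setminus K)\cup R)\cap\mathrm{Op}(z),\ z\bigr),$$
where $z\in L$ and $R$ is a factor.

*Proof.* Put $P=F\cap\mathrm{Op}(z)$. The open locked edges at $v$ are the edges of $H$ at $(v,z_v)$, and they are flexible. So replacing $F\cap K$ by a factor preserves both consistency and degrees.

Conversely, suppose $M_z$ and $P$ disagree on $e$. Then $e$ is flexible at $z$. Every equilibrium disagrees on $e$ with one of $M_z$ and $P$, so Corollary 6 gives (4). Hence $e\in K$.

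An end $v$ of a flexible edge has $z_v<\ell_v$, so it has degree $c_v$ in both $M_z$ and $P$. Therefore $R=(M_z\cap K)\cup((F\cap K)\setminus\mathrm{Op}(z))$ is a factor, and it yields $M_z$. ∎

**Proof of Theorem 1(b) and (c).** Regard the thresholds as Boolean variables. Conditions (C1) and (C2), together with the order of each agent's thresholds, amount to $O(m)$ implications and constant assignments. These constraints, $F$ and $H$ form the required representation.

Every edge of $F\cup K$ is open at some vector of $L$. So the edges occurring in strongly stable matchings are those of $F\setminus K$ and those in some factor. The latter are the edges of $F\cap K$ and the edges on cycles of $H$ that alternate with respect to $F\cap K$. One strong-components computation finds them.

For (c), compute a maximum-weight factor $R$ with Tool A. It is optimal on every component of $H$, and hence optimal for every $z$. By (3), the weight of $((F\setminus K)\cup R)\cap\mathrm{Op}(z)$ is a linear function of the Boolean variables. Maximizing it subject to implications is a maximum-weight closure problem, which reduces to one minimum cut in a graph of size $O(m)$ [17]. ∎

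## 7. Non-bipartite graphs

**Proof of Theorem 2.** Form the bipartite double cover of $G$. Each agent $v$ gives a man $v^+$ and a woman $v^-$. Each edge $uv$ gives the edges $u^+v^-$ and $v^+u^-$. Ranks and capacities are inherited.

The *mirror map* exchanges $v^+$ and $v^-$. The definition of an equilibrium does not distinguish the two sides, so this map preserves equilibria, $L$, $K$ and $H$. Equilibria of $G$ correspond exactly to mirror-symmetric equilibria of the cover.

Compute the representation of Section 6 for the cover. Add the constraints
$$z_{v^+}\ge j\iff\neg(z_{v^-}\le j-1)\qquad(1\le j\le\ell_v),$$
which say that $z$ is symmetric. The result is a 2-SAT instance of size $O(m)$, solvable in linear time. If $L$ is empty or this instance is unsatisfiable, then $G$ has no strongly stable matching. Otherwise let $z$ be any solution.

**Claim.** If the cover has any symmetric equilibrium $(M',z')$, then it has one with cutoff vector $z$.

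Let $Q$ be a component of $H$ equal to its own mirror image. It contains both $(v^+,j)$ and $(v^-,j)$ for some $v$ and $j$. Applying (4) along a path between them gives
$$\operatorname{sign}(x_{v^+}-j)=-\operatorname{sign}(x_{v^-}-j)\quad\text{for every }x\in L.$$
For symmetric $x$, both signs must be zero. Hence $Q$ is open at both $z$ and $z'$.

Let $P=F\cap\mathrm{Op}(z)$, and let $P^*$ be its mirror image. Both form equilibria with $z$, so they agree outside $K$ by Proposition 11. Build an edge set as follows.

- Outside $K$, use $P$.
- For each pair $\{Q,Q^*\}$ of distinct mirror-image components, use $P$ on $Q$ and $P^*$ on $Q^*$.
- On each component equal to its mirror image, use $M'$.

This edge set is symmetric. It has the degrees of a factor on every component open at $z$, and no edges on the other components. By Proposition 11 it forms an equilibrium with $z$, which proves the claim.

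It now suffices to test the single vector $z$ in $G$. Take all forced edges. Each agent $v$ with $z_v<\ell_v$ must be completed to degree $c_v$ using flexible edges. The other agents have no flexible edges, and they are within capacity because $z\in L$.

This is one $f$-factor instance on a subgraph of $G$. For unit capacities, deleting the vertices of demand zero leaves a perfect matching instance. ∎
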